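\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ud}{u^\dagger}
\newcommand{\uad}{u^{\alpha,\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\title{Exact Convergence Rates for Tikhonov Regularization\\ in Besov Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case convergence rate of Tikhonov regularization when the penalty, the source condition, the error norm and the two norms which bound the operator are taken independently from the Besov scale. The rate is given by an explicit formula, logarithmic factors included. It holds for all penalty exponents $0<p<\infty$, for nonlinear operators and for Banach data spaces, and no choice of the regularization parameter improves it on the class of operators considered. This gives a necessary and sufficient condition for a penalty to be order optimal. We also find the exact exponent of convergence for the penalties $B^s_{p,q}$ with $1\le p,q<\infty$.
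\end{abstract}

\section{Introduction}

For Tikhonov regularization in a Hilbert scale, Natterer~\cite{Nat} showed that every sufficiently strong penalty is order optimal. Lorenz and Trede~\cite{LT} took up the same question for the Besov spaces $B^s_p=B^s_{p,p}$. They assumed that the adjoint of the operator has range $B^{s_G}_{p_G}$ and that the solution lies in $B^{s_S}_{p_S}$ with $p_S\le p_G$. Using~\cite{BO,HKPS}, they found penalties which give the rate $\mathcal O(\sqrt\delta)$ in a Sobolev space $H^\sigma$, and they maximized $\sigma$ among these penalties.

Much stronger results are known today. Order optimal rates were proved for penalties $B^0_{p,q}$ with $1<p\le2\le q$ in~\cite{WSH}, for $B^0_{p,1}$ in~\cite{HM} and for weighted $\ell^1$ penalties in~\cite{MH1}. Closest to this paper are two works. Miller~\cite{Mil} treats $B^0_{p,p}$ and $B^0_{2,q}$ for all $1<p,q<\infty$, for linear operators into a Hilbert space. Miller and Hohage~\cite{MH2} treat general oversmoothing penalties, i.e.~penalties which may be infinite at the solution, for nonlinear operators; see also~\cite{HofMat,CHY}. Both works bound the operator from above and below by the same norm. They obtain optimal rates when the source set and the error norm belong to the interpolation scale generated by this norm and the penalty. A lower bound on the operator alone is used in~\cite{EH} for Hilbert scales and in~\cite{WSH,HM}, without oversmoothing.

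Besov spaces have two parameters, so a penalty, a source condition and an error norm rarely belong to one interpolation scale. Embeddings then still give upper bounds, but they do not tell whether the resulting loss is real. In this paper we find the true rate.

We study the equation $F(\ud)=v$, where $F$ maps a Besov space $\B_D$ into a Banach space $Y$ and satisfies
\begin{equation}\label{eq:op}
 M^{-1}\norm{u-u'}_{\B_X}\le\norm{F(u)-F(u')}_Y\le M\norm{u-u'}_{\B_D}
 \qquad(u,u'\in\B_D)
\end{equation}
with a second Besov space $\B_X$. From data with $\norm{v^\delta-v}_Y\le\delta$ we compute a minimizer $\uad$ of
\begin{equation}\label{eq:tik}
 T_\alpha(u)=\norm{F(u)-v^\delta}_Y^2+\alpha\norm{u}_{\B_R}^{p_R},
 \qquad \B_R=B^{s_R}_{p_R}.
\end{equation}
The solution lies in a Besov space $\B_S$, and the error is measured in a Besov space $\B_E$. This includes Besov norms for the discrepancy and for the error, the two extensions proposed at the end of~\cite{LT}. The paper is organized in the following way.
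\begin{enumerate}[i)]
\item Section~\ref{sec:not} fixes the notation and defines a number $[A:B]$, the maximum of four quotients, which compares two Besov spaces.
\item In section~\ref{sec:up} we prove
\[
 \norm{\uad-\ud}_{\B_E}=\mathcal O(\delta^{1-\kappa}),\qquad
 \kappa=[E:R]\,\max\Big\{[R:S],\,1-\frac1{p_R}\Big\},
\]
whenever $\kappa<1$, with an explicit logarithmic factor in three borderline cases (theorem~\ref{thm:up}).
\item In section~\ref{sec:low} we show that this is exact on the class~\eqref{eq:op}, even if $\alpha$ is chosen with knowledge of $\ud$, and that there is no H\"older rate if $\kappa\ge1$ (theorem~\ref{thm:low}). In the setting of~\cite{LT}, the discrepancy principle has exactly this rate for every single operator (theorem~\ref{thm:each}). We then describe the order optimal penalties (corollary~\ref{cor:opt}).
\item Section~\ref{sec:q} gives the exact exponent for penalties $B^s_{p,q}$ with $q\ne p$, and section~\ref{sec:ex} contains examples.
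\end{enumerate}

\section{Notation and Besov Space Properties}\label{sec:not}

We identify a function on a bounded domain or torus of dimension $d$ with its wavelet coefficients $u=(u_\lambda)$. The indices of level $|\lambda|=j\ge0$ form a set $\Lambda_j$ with $\#\Lambda_j\asymp2^{jd}$, and $u^{(j)}$ is the part of $u$ on this level. For a space $\B_A=B^{s_A}_{p_A}$ we put
\[
 \nu_A=s_A-\frac d{p_A},\qquad m_{A,\lambda}=2^{|\lambda|(\nu_A+d/2)},\qquad
 \norm u_A=\norm{m_Au}_{\ell^{p_A}}.
\]
The number $\nu_A$ is the differential dimension. For sufficiently regular wavelets $\norm\cdot_A$ is equivalent to the usual Besov (quasi-)norm~\cite{Tri}. As in~\cite{LT}, we use this norm throughout, also in the penalty. Products, powers and inequalities of sequences are meant coefficientwise, and $p^*$ is the conjugate exponent of $p$. Constants may depend on the spaces, on $M$ and on the constants in the parameter rule, but not on $\delta$, $\ud$ or $v^\delta$. The noise level $\delta$ is always small.

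The comparison of $\ell^p$ norms on a finite set gives
\begin{equation}\label{eq:level}
 \norm{u^{(j)}}_A\lesssim2^{j\Delta(A,B)}\norm{u^{(j)}}_B,\qquad
 \Delta(A,B)=\max\{s_A-s_B,\ \nu_A-\nu_B\}.
\end{equation}
The embedding $\B_B\subset\B_A$ holds if and only if $\Delta(A,B)\le0$, with one exception: it fails if $s_A=s_B$ and $p_A<p_B$. If $\Delta(A,B)<0$, the embedding is compact and we write $\B_B\Subset\B_A$.

The following spaces and assumptions are fixed for the whole paper.
\begin{itemize}
\item $\B_D\subset\B_X$ with $1<p_D,p_X<\infty$ are the spaces in~\eqref{eq:op}. We write $\B_G=\B_X^*$, so that $s_G=-s_X$ and $p_G=p_X^*$. Note that $\B_D\ne\B_X$ implies $s_D>s_X$.
\item $\B_R\Subset\B_D$ with $0<p_R<\infty$ defines the penalty. We abbreviate $p=p_R$.
\item $\B_S\Subset\B_D$ with $0<p_S\le\infty$ defines the source condition $\norm\ud_S\le1$.
\item $\B_E$ with $1\le p_E\le\infty$ and $\Delta(E,X)>0$ measures the error. (If $\Delta(E,X)\le0$, then~\eqref{eq:op} gives Lipschitz stability after an arbitrarily small decrease of $s_E$.)
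\end{itemize}
Let $\F_M$ be the class of all maps $F$, into any Banach space, which satisfy~\eqref{eq:op}. For $F\in\F_M$ the functional $T_\alpha$ has a minimizer, because its sublevel sets are compact in $\B_D$.

\begin{remark}\label{rem:LT}
Let $F:\B_D\to Y$ be linear and bounded. By the Hahn--Banach and Banach--Steinhaus theorems, \eqref{eq:op} holds for some $M$ if and only if $\B_G\subset\rg F^*$. If $\rg F^*=\B_G$, as in~\cite{LT}, the closed graph theorem gives $\norm{Fu}_Y\asymp\norm u_X$, and we may take $\B_D=\B_X$. If in addition $Y=L_2$, then $\B_G$ is isomorphic to a Hilbert space, which forces $p_G=2$. So other values of $p_G$ require either a Banach data space or an inclusion in place of the equality. We allow both.
\end{remark}

For $\B_B\Subset\B_D$ and any $\B_A$ we define
\begin{equation}\label{eq:bracket}
 [A:B]=\max\Big\{\frac{\sigma_A-\sigma_Z}{\sigma_B-\sigma_Z}\ \Big|\ \sigma\in\{s,\nu\},\ Z\in\{X,D\}\Big\}.
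\end{equation}
For $\theta\ge0$ let $\B_{B(\theta)}$ be the space with
\[
 s_{B(\theta)}=(1-\theta)s_Z+\theta s_B,\qquad
 \frac1{p_{B(\theta)}}=\Big(\frac{1-\theta}{p_Z}+\frac\theta{p_B}\Big)_+,\qquad
 Z=\begin{cases}X,&\theta\le1,\\ D,&\theta\ge1.\end{cases}
\]
In the DeVore diagram, i.e.~the $(1/p,s)$-plane, this path runs from $\B_X$ to $\B_B$ and then continues away from $\B_D$. By construction $\Delta(A,B(\theta))\le0$ for $\theta\ge[A:B]$, and $\B_{B(\theta)}\Subset\B_A$ for $\theta>[A:B]$. H\"older's inequality gives
\begin{equation}\label{eq:hoelder}
 \big\||g|^{1-\theta}|h|^\theta\big\|_{B(\theta)}\le\norm g_X^{1-\theta}\norm h_B^\theta
 \qquad(0\le\theta\le1).
\end{equation}
We leave the path by the level splitting familiar from Gagliardo--Nirenberg inequalities.

\begin{proposition}\label{prop:sum}
Let $\B_B\Subset\B_D$, $\theta_0\ge[A:B]>0$, $0<\eps<\theta_0$ and $t\ge2$. Suppose that $\norm f_{B(\theta)}\le t^\theta$ for $\theta_0\le\theta\le\theta_0+\eps$. Then
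\[
 \norm f_A\lesssim t^{\theta_0}(\log t)^\ell,\qquad
 \ell=\begin{cases}(1/p_A-1/p_{B(\theta_0)})_+&\text{if }s_A=s_{B(\theta_0)},\\0&\text{otherwise.}\end{cases}
\]
If the hypothesis also holds for $\theta_0-\eps\le\theta\le\theta_0$, one can take $\ell=0$ unless $\theta_0=1$ and $\B_D\ne\B_X$.
\end{proposition}

\begin{proof}
If $\ell=0$, then $\B_{B(\theta_0)}\subset\B_A$. Let $\ell>0$, and let $c>0$ be the slope of $\theta\mapsto s_{B(\theta)}$ to the right of $\theta_0$. For a fixed $\theta$ slightly above $\theta_0$ we have $p_A<p_{B(\theta)}$, and~\eqref{eq:level} gives
\[
 \norm{f^{(j)}}_A\lesssim t^{\theta_0}(t2^{-jc})^{\theta-\theta_0}.
\]
Hence the levels with $2^{jc}\ge t$ contribute $\mathcal O(t^{\theta_0})$. There are $\mathcal O(\log t)$ other levels. By~\eqref{eq:level} and H\"older's inequality in $j$, they contribute $\mathcal O((\log t)^\ell\norm f_{B(\theta_0)})$. If $\theta_0\ne1$ or $\B_D=\B_X$, the slope to the left of $\theta_0$ is also $c$. Under the two-sided hypothesis the displayed bound then holds for some $\theta<\theta_0$ as well, and these levels also form a geometric series.
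\end{proof}

\section{Convergence Rates}\label{sec:up}

We put
\[
 \mu=[E:R],\qquad\rho=\max\Big\{[R:S],1-\frac1p\Big\},\qquad\kappa=\mu\rho.
\]
These numbers are positive. Each quotient in $[E:S]$ is the product of the corresponding quotients in $[E:R]$ and $[R:S]$, so
\begin{equation}\label{eq:submult}
 0<[E:S]\le[E:R]\,[R:S]\le\kappa.
\end{equation}
The borderline cases are described by
\[
 a=\begin{cases}
 (\frac1p-\frac1{p_S})_+&\text{if }s_R=s_S\text{ and }\B_D\ne\B_X,\\[2pt]
 \frac1p(\frac1{p_G}-\frac{p-1}{p_S})_+&\text{if }p\,s_R=(p-1)s_S-s_G,\\[2pt]
 0&\text{otherwise,}\end{cases}
\]
and by $b=(1/p_E-1/p)_+$ if $s_E=s_R$ and $\B_D\ne\B_X$, and $b=0$ otherwise. If $a>0$, then $[R:S]=1$ in the first line and $[R:S]=1-1/p$ in the second. In both lines we then have $s_R=s_{S(\rho)}$ and $a=1/p-1/p_{S(\rho)}$. Finally, let
\[
 \Phi=\delta^{1-\rho}\Big(\log\frac1\delta\Big)^a,\qquad
 \phi(\delta)=\delta^{1-\kappa}\Big(\log\frac1\delta\Big)^{\mu a+b}.
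\]

\begin{theorem}\label{thm:up}
Let $\kappa<1$, $F\in\F_M$ and $\norm\ud_S\le1$. Let $\uad$ be a minimizer of~\eqref{eq:tik}. Assume either the a priori rule $\alpha\asymp\delta^2/\Phi^p$ or the discrepancy principle
\begin{equation}\label{eq:dp}
 \tau_1\delta\le\norm{F(\uad)-v^\delta}_Y\le\tau_2\delta,\qquad1<\tau_1\le\tau_2.
\end{equation}
Then
\[
 \norm{\uad-\ud}_E\lesssim\phi(\delta).
\]
\end{theorem}

\begin{remark}
For Sobolev spaces with $\B_D=\B_X$ this is the classical rate in Hilbert scales, and $[R:S]\ge1/2$ is Natterer's condition. Where the results of~\cite{Mil,MH1,MH2} apply, the exponent $1-\kappa$ can also be obtained from them by embeddings, at least away from borderline cases. Theorem~\ref{thm:up} needs neither linearity, convexity, a Hilbert data space, oversmoothing nor $\B_D=\B_X$.
\end{remark}

The proof compares $\uad$ with an approximation $z$ of $\ud$. This device is taken from~\cite{HofMat}, and its realization by hard thresholding from~\cite{MH1}. The second estimate below plays the role of a variational source condition~\cite{HKPS}.

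\begin{proposition}\label{prop:z}
Let $\norm\ud_S\le1$ and fix $\eps>0$. There is $z$ with $|z|\le|\ud|$, $\norm{z-\ud}_D\le\eps\delta$ and
\begin{equation}\label{eq:z1}
 \norm z_{S(\theta)}\lesssim\delta^{1-\theta}\qquad(\theta\ge1).
\end{equation}
For $u\in\B_X$ and $l>0$ put $z_l=|z|\min\{1,|z-u|/|z|\}^{1/l}$, with $z_l=0$ where $z=0$. Then
\begin{equation}\label{eq:z2}
 \norm{z_l}_{S(\theta)}\lesssim\delta^{1-\theta}\Big(1+\frac{\norm{z-u}_X}\delta\Big)^{1/l}
 \qquad(\theta\ge\max\{0,1-1/l\}).
\end{equation}
The constants are uniform in $u$ and for bounded $\theta$.
\end{proposition}

\begin{proof}
Let $\eta$ be a small multiple of $\delta$. Let $\theta_\infty\in[1,\infty]$ be the supremum of all $\theta\ge1$ with $(1-\theta)/p_D+\theta/p_S\ge0$. If $p_S<\infty$, delete the coefficients of $\ud$ with $(m_D|\ud|/\eta)^{p_D}\le(m_S|\ud|)^{p_S}$. The deleted part has norm at most $\eta$ in $\B_D$. For $1\le\theta\le\theta_\infty$ the remaining coefficients satisfy
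\[
 m_{S(\theta)}|\ud|=(m_D|\ud|)^{1-\theta}(m_S|\ud|)^\theta
 \le\eta^{1-\theta}(m_S|\ud|)^{p_S/p_{S(\theta)}}.
\]
This gives~\eqref{eq:z1} for $\theta\le\theta_\infty$. If $p_S=\infty$, then $\theta_\infty=1$ and this step is not needed.

If $\theta_\infty<\infty$, i.e.~$p_S>p_D$, delete also the levels with $2^{-j(s_S-s_D)}<\eta$. By~\eqref{eq:level} this changes $z$ by $\mathcal O(\eta)$ in $\B_D$. For $\theta>\theta_\infty$ we then get $\norm z_{S(\theta)}\le\eta^{\theta_\infty-\theta}\norm z_{S(\theta_\infty)}\le\eta^{1-\theta}$.

For $\theta\ge1$, \eqref{eq:z2} follows from $z_l\le|z|$. For the other $\theta$ we have $0\le1-\theta\le1/l$, hence $z_l\le|z-u|^{1-\theta}|z|^\theta$, and~\eqref{eq:hoelder} applies.
\end{proof}

As in~\cite{Mil}, we also use that minimizers are more regular than the penalty requires. Let $J(x)=m_R^p|x|^{p-1}\sign x$, with $J(x)=0$ where $x=0$, and let $\norm\cdot_{D^*}$ be the dual norm of $\B_D$. Suppose $\theta\ge1$ and $k=1-(p-1)(\theta-1)\ge0$. On the support of $x$ we have
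\[
 m_R^\theta m_D^{1-\theta}|x|=(m_R|x|)^k\Big(\frac{|J(x)|}{m_D}\Big)^{\theta-1},
 \qquad\text{and}\qquad
 \frac\theta p+\frac{1-\theta}{p_D}=\frac kp+\frac{\theta-1}{p_D^*}.
\]
So H\"older's inequality gives
\begin{equation}\label{eq:J}
 \norm x_{R(\theta)}\le\norm x_R^{1-(p-1)(\theta-1)}\norm{J(x)}_{D^*}^{\theta-1}
 \qquad\big(\theta\ge1,\ \theta(1-1/p)\le1\big).
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:up}]
Write $u=\uad$ and $\varrho=\norm{F(u)-v^\delta}_Y$. Take $z$ from proposition~\ref{prop:z} such that $\norm{F(z)-v^\delta}_Y\le\tau_0\delta$, where $\tau_0>1$ and, if~\eqref{eq:dp} is used, $\tau_0<\tau_1$. Put $y=\min\{|z|,|u|\}$.

\emph{Step 1: the basic estimate.} We have $|z|^p-y^p\le\max\{1,p\}z_p^p$. By~\eqref{eq:z2} and proposition~\ref{prop:sum} with $(A,B)=(R,S)$, $\theta_0=\rho$ and $t=1/\delta$,
\begin{equation}\label{eq:vsc}
 \norm z_R^p-\norm y_R^p\lesssim\norm{z_p}_R^p\lesssim\Phi^p\big(1+\norm{z-u}_X/\delta\big).
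\end{equation}
The second inequality, with $0$ in place of $u$, also shows that $z\in\B_R$. Since $\norm{z-u}_X\le M(\varrho+\tau_0\delta)$, the inequality $T_\alpha(u)\le T_\alpha(z)$ yields
\[
 \varrho^2+\alpha\big(\norm u_R^p-\norm y_R^p\big)\le\tau_0^2\delta^2+C\alpha\Phi^p(1+\varrho/\delta).
\]
Under the a priori rule this implies $\varrho\lesssim\delta$. Under~\eqref{eq:dp} it implies $\delta^2\lesssim\alpha\Phi^p$. In both cases we obtain
\begin{equation}\label{eq:basic}
 \varrho\lesssim\delta,\qquad\norm{u-\ud}_X\lesssim\delta,\qquad
 \delta^2/\alpha\lesssim\Phi^p,\qquad\norm u_R^p-\norm y_R^p\lesssim\Phi^p.
\end{equation}

\emph{Step 2: regularity of $u$.} Let $h$ have finite support contained in $\supp u$. For $t>0$, minimality and~\eqref{eq:op} give
\[
 \alpha\big(\norm u_R^p-\norm{u-th}_R^p\big)\le(\varrho+tM\norm h_D)^2-\varrho^2.
\]
The left side is differentiable at $t=0$ for every $p>0$. Thus $\alpha p\av{J(u),h}\le2M\varrho\norm h_D$, and
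\begin{equation}\label{eq:slope}
 \norm{J(u)}_{D^*}\lesssim\delta/\alpha\lesssim\Phi^p/\delta.
\end{equation}

\emph{Step 3: splitting the error.} Let $w$ be the restriction of $u$ to the set $\{|u|>2|\ud|\}$, and let $w'$ be the restriction of $u-\ud$ to the complement. Then $|u-\ud|\le\frac32|w|+|w'|$.

We have $\norm{w'}_S\le3$ and $\norm{w'}_X\lesssim\delta$. By~\eqref{eq:hoelder}, \eqref{eq:submult} and proposition~\ref{prop:sum},
\begin{equation}\label{eq:wprime}
 \norm{w'}_E\lesssim\delta^{1-[E:S]}\le\phi(\delta).
\end{equation}
On the support of $w$ we have $|w|\le2|u-\ud|$ and $y\le|w|/2$. So~\eqref{eq:basic} gives $\norm w_X\lesssim\delta$ and $\norm w_R\lesssim\Phi$. Moreover $|J(w)|\le|J(u)|$. Using~\eqref{eq:hoelder} for $\theta\le1$, and~\eqref{eq:J} and~\eqref{eq:slope} for $\theta\ge1$, we get
\[
 \norm w_{R(\theta)}\lesssim\delta\,(\Phi/\delta)^\theta
 \qquad\big(\theta\ge0,\ \theta(1-1/p)\le1\big).
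\]
This range contains a neighbourhood of $\mu$, because $\mu(1-1/p)\le\kappa<1$. Proposition~\ref{prop:sum} with $(A,B)=(E,R)$ now gives $\norm w_E\lesssim\delta(\Phi/\delta)^\mu(\log\frac1\delta)^b=\phi(\delta)$.
\end{proof}

\section{Lower Bounds and Optimal Penalties}\label{sec:low}

The next theorem shows that neither the rate nor the hypothesis $\kappa<1$ can be improved.

\begin{theorem}\label{thm:low}
There are $M,C,c>0$, depending only on the spaces, with the following property. For every small $\delta_0$ there exist a linear $F\in\F_M$, a solution with $\norm\ud_S\le1$ and data $v^\delta$, $0<\delta\le\delta_0$, such that for \emph{all} $\alpha>0$ and all minimizers of~\eqref{eq:tik}
\[
 \norm{\uad-\ud}_E\ge
 \begin{cases}
 c\,\phi(\delta)\,\big(1+\log(\delta_0/\delta)\big)^{-C}&\text{if }\kappa<1,\\
 c_0\,\big(\log(1/\delta)\big)^{-C}&\text{if }\kappa=1,\\
 c_0&\text{if }\kappa>1.
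 \end{cases}
\]
Here $c_0>0$ may depend on $\delta_0$. If $p_D=p_X=2$, the data space is a Hilbert space.
\end{theorem}

For $\kappa<1$, the choice $\delta=\delta_0$ shows that $\phi(\delta)$ is the exact order of the worst-case error on $\F_M$. With $\delta_0$ fixed, one operator and one solution already exclude every larger exponent.

The operator will almost confuse each component of $\ud$ with an artifact which is cheaper for the penalty but large in $\B_E$. Both are built from the sparse and dense test vectors of wavelet minimax theory, cf.~\cite{DJKP}. Let $\chi_j$ be $2^{-jd/2}$ times the indicator of a subset of $\Lambda_j$. For \emph{type $\nu$} the subset has one element. For \emph{type $s$} it has $\lfloor\#\Lambda_j/(10\omega^2)\rfloor\ge1$ elements, where $\omega\ge1$ is a parameter. For each space $\B_A$,
\begin{equation}\label{eq:chi}
 \norm{\chi_j}_A=2^{j\nu_A}\quad(\text{type }\nu),\qquad
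 \norm{\chi_j}_A\asymp\omega^{-2/p_A}2^{js_A}\quad(\text{type }s).
\end{equation}
We call positive multiples of $\chi_j$ with $\omega=1$ \emph{flat}. Let $(\sigma,Z)$ attain the maximum in $[A:B]$ and let $t$ be large. Taking type $\sigma$ and $2^{j(\sigma_B-\sigma_Z)}\asymp t$, we get a flat vector $e$ with
\[
 \norm e_Z=1,\qquad\norm e_B\asymp t,\qquad\norm e_A\asymp t^{[A:B]}.
\]
We call it a \emph{flat vector for $(A,B,t)$}.

To capture the logarithms and to place infinitely many vectors disjointly, we need a refinement. For a finitely supported $e\ge0$, $e\ne0$, consider the probability $\pi_e=(m_Re)^p/\norm e_R^p$ on $\supp e$. With $r=\min\{p_X,p_D\}$ put
\[
 \av x_e=\int\frac xe\,d\pi_e,\qquad|x|_e=\Big(\int\Big|\frac xe\Big|^rd\pi_e\Big)^{1/r}\ge|\av x_e|.
\]

\begin{proposition}\label{prop:block}
Let $(A,B)$ be $(R,S)$ or $(E,R)$. Put $\ell=(1/p_A-1/p_B)_+$ if $s_A=s_B$ and $\B_D\ne\B_X$, and $\ell=0$ otherwise. For large $t$ and $1\le\omega\le(\log t)^3$ there is $e\ge0$ such that, for all $x$,
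\begin{enumerate}[i)]
\item $\norm e_X\le1$ and $|x|_e\le2\norm x_X+\omega^{-2}\norm x_D$;
\item $\norm e_B\le t$ and $\norm e_A\gtrsim\omega^{-C}t^{[A:B]}(\log t)^\ell$;
\item $\norm x_A\gtrsim|\av x_e|\,\norm e_A$ if $p_A\ge1$.
\end{enumerate}
The vector $e$ lives on levels $j\asymp\log t$, and $m_Ee\ge t^{-C}$ on its support. It occupies at most the fraction $1/(10\omega^2)$ of each level, in positions which can be chosen freely.
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to factors $C\omega^C$.

Let $\ell=0$. Take $(\sigma,Z)$ attaining the maximum in $[A:B]$, and put $e=\chi_j/(\norm{\chi_j}_X+\omega^{-2}\norm{\chi_j}_Z)$ with type $\sigma$. Then $\norm e_X+\omega^{-2}\norm e_Z=1$, and $\pi_e$ is uniform. By Jensen's inequality $|x|_e\norm e_X\le\norm x_X$ and $|x|_e\norm e_Z\le\norm x_Z$. This gives i), and iii) follows in the same way. By~\eqref{eq:chi}, $\norm e_B\approx2^{j(\sigma_B-\sigma_Z)}$ and $\norm e_A\approx2^{j(\sigma_A-\sigma_Z)}$. The largest $j$ with $\norm e_B\le t$ gives ii).

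Let $\ell>0$. Then $[A:B]=1$, and $s=s_A=s_B=s_R$ satisfies $s_X<s_D<s$. Fix $c_1,c_2$ with $1/(s-s_X)<c_1<c_2<1/(s-s_D)$. Let $e$ be the multiple of
\[
 \sum_{c_1\log_2t\le j\le c_2\log_2t}2^{-js}\chi_j\qquad(\text{type }s)
\]
with $\norm e_B=t$. The multiplier is $\approx t(\log t)^{-1/p_B}$, which gives ii). Up to powers of $\log t$ we have $\norm e_X\le t^{1-c_1(s-s_X)}$ and $\norm{e^{(j)}}_D\ge t^{1-c_2(s-s_D)}$ on the levels used. The first exponent is negative and the second is positive. Since $|x|_e\le\max_j\norm{x^{(j)}}_D/\norm{e^{(j)}}_D$, i) follows for large $t$. The levels of $e$ have mutually comparable norms in $\B_A$, and also in $\B_R$. Hence $\norm x_A\gtrsim\norm e_A\norm{x/e}_{L_{p_A}(\pi_e)}$, which gives iii).

In both cases the statements on the support follow directly from the construction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:low}]
Let $n_0=\lceil\log_2(1/\delta_0)\rceil$, $n_1=\lceil\sqrt{n_0}\rceil$ and $k=\lceil\log_2(1/\delta)\rceil\ge n_0$. For $n\ge n_1$ put $\omega_n=1+|n-n_0|$. Then $\omega_n\le1+n^2$ and $\sum_n\omega_n^{-2}<3$. We apply proposition~\ref{prop:block} with $\omega=\omega_n$ and $\log t\asymp n$. The vectors below occupy less than the whole of any level, so they can be given disjoint supports. The small constant $\eps\in(0,1/2)$ depends only on the spaces.

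\emph{Case 1: $[R:S]>1-1/p$.} Let $e_n$ be the vector for $(R,S)$ with $t=2^n$. Then $\norm{e_n}_R\ge t_n:=c\,\omega_n^{-C}2^{n\rho}n^a$. Let $f_n$ be the vector for $(E,R)$ with $t=t_n$, and put
\[
 \eta_n=2^{-n}(3\omega_n^2)^{-1/p_S},\qquad g_n=\eta_ne_n,\qquad w_n=\eps\eta_nf_n,\qquad
 \ud=\sum_{n\ge n_1}g_n.
\]
Then $\norm\ud_S\le1$, $\eta_{n+1}\asymp\eta_n$, $t_{n+1}\asymp t_n$ and
\begin{equation}\label{eq:wn}
 \norm{w_n}_E\gtrsim\omega_n^{-C}\phi(2^{-n}).
\end{equation}
Let $Y$ be the Banach space of sequences with norm
\begin{equation}\label{eq:Y}
 \norm x_Y^{p_X}=\norm x_X^{p_X}+\sum_n\big(|x|_{e_n}^{p_X}+|x|_{f_n}^{p_X}\big).
\end{equation}
It is a Hilbert space if $p_D=p_X=2$. Property i), applied to the restrictions of $x$ to the disjoint supports, gives $\norm x_X\le\norm x_Y\lesssim\norm x_D$. Also $\norm{e_n}_Y,\norm{f_n}_Y\le2$. Define
\[
 F=I+Q,\qquad Qx=\eps^{-1}\sum_n\av x_{f_n}e_n,\qquad v^\delta=\ud+w_k.
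\]
On $Y$ we have $\norm Q\le2/\eps$ and $Q^2=0$. So $F$ has the inverse $I-Q$, and $F\in\F_M$ with $M$ independent of $\delta_0$. Moreover $F\ud=\ud$, $Fw_n=w_n+g_n$ and $\norm{w_k}_Y\le\delta$.

Let $u$ minimize $T_\alpha$ for some $\alpha>0$. Call $\supp e_n\cup\supp f_n$ the $n$th \emph{cell}. The misfit $\norm{Fu-v^\delta}_Y^{p_X}$ and the penalty $\norm u_R^p$ are sums of separate contributions from the cells and from the remaining indices. Say that cell $n$ is \emph{kept} if $\pi_{e_n}\{u\ge g_n/4\}\ge1/2$. We use three facts.
\begin{enumerate}[(a)]
\item A kept cell has penalty at least $\frac12(\eta_nt_n/4)^p$.
\item If cell $n$ is not kept and $\av u_{f_n}\le\eps\eta_n/2$, then $v^\delta-Fu\ge g_n/4$ on a set of $\pi_{e_n}$-measure at least $1/2$. So the cell has misfit at least $(\eta_n/8)^{p_X}$.
\item If $u$ is replaced by $w_n$ on cell $n$, the cell has penalty at most $(\eps\eta_nt_n)^p$ and misfit at most $(2\eps\eta_n)^{p_X}$. For $n=k$ its misfit is zero.
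\end{enumerate}
For small $\eps$, (a) and (c) show that cell $k$ is not kept. If cell $n_1$ is not kept either, a single coefficient gives $\norm{u-\ud}_E\ge2^{-Cn_1}$. Otherwise there is $n$ with $n_1<n\le k$ such that cell $n-1$ is kept and cell $n$ is not.

Suppose that $\av u_{f_n}\le\eps\eta_n/2$, and make the replacement (c) in both cells. For small $\eps$ this lowers the total penalty, by (a) for cell $n-1$. It also lowers the total misfit, by (b) for cell $n$. This contradicts minimality, whatever $\alpha$ is. Hence $\av{u-\ud}_{f_n}=\av u_{f_n}>\eps\eta_n/2$, and iii) gives $\norm{u-\ud}_E\gtrsim\norm{w_n}_E$. With~\eqref{eq:wn} we conclude that
\[
 \norm{u-\ud}_E\gtrsim\min\Big\{2^{-Cn_1},\ \min_{n_1\le n\le k}\omega_n^{-C}\phi(2^{-n})\Big\}.
\]
For $\kappa\ge1$ this proves the claim. Let $\kappa<1$. Then $2^{-Cn_1}\ge\phi(\delta)$ for small $\delta_0$. Both $\omega_n/\omega_k$ and $k/n$ are at most $1+k-n$, and any power of this is absorbed by $2^{(k-n)(1-\kappa)}$. So the inner minimum is $\gtrsim\omega_k^{-C}\phi(\delta)$, as claimed.

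\emph{Case 2: $[R:S]\le1-1/p$.} Here $p>1$ and $\rho=1-1/p$. We first choose $g,h\ge0$ with the same finite support such that
\begin{equation}\label{eq:gh}
 \norm g_S=\norm h_X=1,\qquad\Gamma:=\av{J(g),h}\asymp n_0^{pa}.
\end{equation}
If $a=0$, a single fixed index will do. If $a>0$, we normalize $\sum_j2^{-js_S}\chi_j$ and $\sum_j2^{-js_X}\chi_j$, with type $s$, $\omega=1$ and $\eps_0n_0\le j\le2\eps_0n_0$. Since $ps_R=(p-1)s_S+s_X$, all levels contribute comparably to $\Gamma$, and $\Gamma\asymp n_0^{1-(p-1)/p_S-1/p_X}=n_0^{pa}$. We fix $\eps_0>0$ so small that, on $\supp g$,
\begin{equation}\label{eq:glarge}
 m_Xg\ge\delta_0^{1/2}\qquad\text{and, if }\kappa<1,\qquad m_Eg\ge\delta_0^{(1-\kappa)/2}.
\end{equation}
For $n\ge n_0$ let $f_n$ be the vector for $(E,R)$ with $t=(\Gamma/\omega_n^2)^{1/p}2^{n\rho}$, and let $w_n=\eps2^{-n}f_n$. Then~\eqref{eq:wn} holds, because $n\le n_0\omega_n$. Also $\norm{w_n}_R^p\le\eps^p\Gamma\omega_n^{-2}2^{-n}$. Define $Y$ by~\eqref{eq:Y} without the terms $|x|_{e_n}$, and put
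\[
 Fx=x+\eps^{-1}\sum_n\omega_n^{-2}\av x_{f_n}h,\qquad\ud=g,\qquad v^\delta=g+w_k.
\]
As before, $F\in\F_M$ and the noise is at most $\delta$.

Let $u$ be a minimizer. If $u<g/2$ somewhere on $\supp g$, this coefficient alone gives the claim, by~\eqref{eq:glarge} if $\kappa<1$. Suppose that $u\ge g/2$ on $\supp g$ and $|\av u_{f_k}|\le\eps2^{-k-1}$. Replace $u$ by $w_k$ on $\supp f_k$ and subtract $\zeta h$, where
\[
 \zeta=\omega_k^{-2}\big(2^{-k}-\eps^{-1}\av u_{f_k}\big)\in\omega_k^{-2}2^{-k}\,[\tfrac12,\tfrac32].
\]
The residual becomes zero on $\supp f_k$ and does not change elsewhere. Since $m_Xh\le1$, \eqref{eq:glarge} gives $u-\zeta h\ge g/4$ on $\supp g$. So the penalty there drops by at least $p4^{1-p}\zeta\Gamma$, which exceeds $\norm{w_k}_R^p$ for small $\eps$. This is a contradiction. Hence $|\av u_{f_k}|>\eps2^{-k-1}$ and $\norm{u-\ud}_E\gtrsim\norm{w_k}_E$, and~\eqref{eq:wn} finishes the proof.
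\end{proof}

For special operators other parameter rules can do better, as the rate $\mathcal O(\delta^{2/3})$ of~\cite{RR} shows. For the discrepancy principle in the setting of~\cite{LT}, however, the rate does not depend on the operator.

\begin{theorem}\label{thm:each}
Let $\B_D=\B_X$, $p>1$, $\kappa<1$ and $\tau>1$. Let $F$ be any bounded linear operator into a Hilbert space with $\rg F^*=\B_G$. For every small $\delta$ there are $\ud$ with $\norm\ud_S\le1$, data $v^\delta$ and $\alpha>0$ such that
\[
 \norm{F\uad-v^\delta}_Y=\tau\delta\qquad\text{and}\qquad\norm{\uad-\ud}_E\gtrsim\phi(\delta).
\]
\end{theorem}

\begin{proof}
By remark~\ref{rem:LT} the range of $F$ is closed. So we may assume that $F$ is onto, and then $F^*:Y\to\B_G$ is an isomorphism. By convexity, $u$ is the minimizer for data $v'$ and some $\alpha>0$, with discrepancy $\tau\delta$, if and only if $0\ne J(u)\in\B_G$ and
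\[
 v'=V(u):=Fu+\tau\delta\,\frac{(F^*)^{-1}J(u)}{\norm{(F^*)^{-1}J(u)}_Y}.
\]
If $[R:S]>1-1/p$, then $a=0$, and we take $\ud=g=C_1\delta e$. Here $C_1$ is a large constant and $e$ is a flat vector for $(R,S,t)$, with $t\asymp1/\delta$ chosen such that $\norm g_S\le1$. Otherwise we take $\ud=g$ from~\eqref{eq:gh} with $\delta_0=\delta$. Pairing $J(g)$ with $e$ or $h$, respectively, gives $\norm{J(g)}_G\gtrsim\Phi^p/\delta$.

Let $u_0$ minimize $\norm u_R^p$ subject to $\norm{Fu-Fg}_Y\le\tau\delta$. Since $\norm{Fg}_Y>\tau\delta$, the Lagrange multiplier rule gives $V(u_0)=Fg$. As $\norm{u_0-g}_X\le M\tau\delta$, we have $u_0\ge g/2$ on half of $\supp g$ in the first case, and by~\eqref{eq:glarge} on all of it in the second. Thus $\norm{J(u_0)}_G\gtrsim\Phi^p/\delta$.

Let $w=\eps\delta f$, where $f$ is a flat vector for $(E,R,\Phi/\delta)$. Then $\norm{J(w)}_G=\norm w_R^p/\norm w_X\asymp\eps^{p-1}\Phi^p/\delta$. Since $p>1$, for every $\zeta>0$ there is $C_\zeta$ with
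\[
 |J(u_0+w)-J(u_0)|\le\zeta|J(u_0)|+C_\zeta|J(w)|.
\]
Choosing first $\zeta$ and then $\eps$ small, we get $\norm{V(u_0+w)-Fg}_Y\le\delta$. So both $u_0$ and $u_0+w$ are reconstructions of $g$ from admissible data. One of them has error at least $\norm w_E/2$, and this is $\asymp\phi(\delta)$ because $b=0$.
\end{proof}

Now let $[E:S]<1$. The best worst-case error of any method on $\F_M$ is of order $\delta^{1-[E:S]}$. Indeed, as in~\eqref{eq:wprime}, two solutions compatible with the same data differ by at most this order. Conversely, let $F$ be the embedding into $\B_X$ and let $e$ be a flat vector for $(E,S,1/\delta)$. For small $c$, both solutions $\pm c\delta e$ are compatible with the data $0$. We call a penalty \emph{order optimal} if, for all $M$, Tikhonov regularization attains this order on $\F_M$ with some parameter choice.

\begin{corollary}\label{cor:opt}
Let $[E:S]<1$. The penalty is order optimal if and only if $\kappa=[E:S]$ and $a=b=0$. If $\B_D=\B_X$ or $\B_D\Subset\B_X$, this is equivalent to the following three conditions together.
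\begin{enumerate}[i)]
\item In the DeVore diagram, $\B_R$ lies in the closed convex cone with vertex $\B_X$ spanned by $\B_E$ and $\B_S$.
\item $[R:S]\ge1-1/p_R$. If $p_Rs_R=(p_R-1)s_S-s_G$, then also $p_R\ge1+p_S/p_G$.
\item $\B_D=\B_X$, or $\B_S\subset\B_R\subset\B_E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from theorems~\ref{thm:up} and~\ref{thm:low} and from~\eqref{eq:submult}. We have $\kappa=[E:S]$ if and only if $[R:S]\ge1-1/p$ and one pair $(\sigma,Z)$ attains the maximum in both $[E:R]$ and $[R:S]$.

Let $\B_D=\B_X$, and use the coordinates $A=(A_1,A_2)=(s_A-s_X,\nu_A-\nu_X)$. If both maxima are attained in the first coordinate, say, then $E_1>0$ and $E_2/E_1\le R_2/R_1\le S_2/S_1$, which gives i). Conversely, let $R=xE+yS$ with $x,y\ge0$. Then $R_i/S_i$ and $E_i/R_i$ are nondecreasing functions of $E_i/S_i$, so they have a common maximizer. The second part of ii) says that $a=0$.

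Let $\B_D\Subset\B_X$. A quotient in~\eqref{eq:bracket} with $Z=X$ is at least the one with $Z=D$ exactly when it is at most $1$, and strictly larger when it is below $1$. A common maximizer also attains $[E:S]<1$, so it has $Z=X$. Hence $[E:R]\le1$ and $[R:S]\le1$. These two inequalities, together with the vanishing of $b$ and of the first line of $a$, are equivalent to the embeddings in iii). When they hold, only $Z=X$ matters and the previous argument applies.
\end{proof}

\section{Penalties with a Second Integrability Index}\label{sec:q}

In this section $1\le p,q<\infty$ and $q\ne p$. We replace the penalty in~\eqref{eq:tik} by the $q$th power of the norm of $B^{s_R}_{p,q}$,
\[
 \Rq(u)=\sum_j\norm{u^{(j)}}_R^q.
\]
The coefficients of one level now interact, and this changes the exponent. Put $\beta=-\Delta(R,S)$ and $\beta_D=-\Delta(D,R)>0$. We need two auxiliary spaces,
\[
 \B_T=B_p^{s_R+(1-q/p)\beta}\quad(\text{if }\beta>0),\qquad
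 \B_K=\B_{R(p^*)}\quad(\text{if }q<p).
\]
Note that $\norm{u^{(j)}}_T^p=2^{j\beta(p-q)}\norm{u^{(j)}}_R^p$. Define
\begin{align*}
 \gamma&=\begin{cases}\min\{1,p(1-[T:S])\}&\text{if }q>p\text{ and }\beta>0,\\
 \min\{1,q(1-[R:S])\}&\text{otherwise,}\end{cases}\\
 \mu_q&=\begin{cases}p^*+\Delta(E,K)/\beta_D&\text{if }q<p\text{ and }\mu>p^*,\\
 \mu&\text{otherwise,}\end{cases}\\
 \kappa_q&=\begin{cases}\max\{\mu_q(1-\gamma/q),\ [E:T](1-\gamma/p)\}&\text{if }q<p\text{ and }\beta>0,\\
 \mu_q(1-\gamma/q)&\text{otherwise.}\end{cases}
\end{align*}
The definitions of $\beta$ and $\beta_D$ give $\gamma\le q(1-[R:S])$ and $\mu_q\ge\mu$. Hence $\kappa_q\ge[E:S]$. Also $\gamma>0$ if $\beta>0$.

\begin{theorem}\label{thm:q}
Consider the penalty $\Rq$ and let $\eps>0$.
\begin{enumerate}[i)]
\item If $\kappa_q<1$, $F\in\F_M$ and $\norm\ud_S\le1$, then every minimizer with~\eqref{eq:dp} satisfies $\norm{\uad-\ud}_E\lesssim\delta^{1-\kappa_q-\eps}$.
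\item There is $M$ such that for every small $\delta$ there are a linear $F\in\F_M$, a solution with $\norm\ud_S\le1$ and data for which $\norm{\uad-\ud}_E\gtrsim\delta^{(1-\kappa_q)_++\eps}$ for all $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of i)]
Fix $\gamma'<\gamma$ close to $\gamma$, and now let $\Phi=\delta^{\gamma'/q}$. Define $u,z,y,w,w'$ as in the proof of theorem~\ref{thm:up}. We use that $t_1^q-t_2^q\asymp t_1^{q-p}(t_1^p-t_2^p)$ for $t_1>t_2\ge0$. We first claim
\[
 \Rq(z)-\Rq(y)\lesssim\Phi^q\big(1+\norm{z-u}_X/\delta\big).
\]
If $\beta\le0$, then $\theta=1-\gamma'/q>[R:S]\ge1$, and~\eqref{eq:z1} and~\eqref{eq:level} even give $\Rq(z)\lesssim\Phi^q$. Let $\beta>0$. Level $j$ contributes $\mathcal O(\norm{z^{(j)}}_R^{q-p}\norm{z_p^{(j)}}_R^p)$. For $q<p$ this is $\mathcal O(\norm{z_q^{(j)}}_R^q)$ by H\"older's inequality, and we use~\eqref{eq:z2} with $l=q$ and $\theta=1-\gamma'/q>[R:S]$. For $q>p$ it is $\mathcal O(\norm{z_p^{(j)}}_T^p)$, because $\norm{z^{(j)}}_R\lesssim2^{-j\beta}$, and we use~\eqref{eq:z2} with $l=p$ and $\theta=1-\gamma'/p>[T:S]$. In both cases the sum over $j$ is geometric by~\eqref{eq:level}. This proves the claim.

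Steps 1 and 2 of the proof of theorem~\ref{thm:up} now apply to $\Rq$. They give $\norm w_X\lesssim\delta$, $\norm{w'}_E\lesssim\delta^{1-[E:S]}$ and $\Rq(u)-\Rq(y)\lesssim\Phi^q$. On each level with $N_j=\norm{u^{(j)}}_R>0$ we obtain
\begin{equation}\label{eq:Nj}
 N_j^{q-p}\norm{w^{(j)}}_R^p\lesssim\Phi^q,\qquad
 N_j^{q-p}\norm{J(u^{(j)})}_{D^*}\lesssim\Phi^q/\delta.
\end{equation}
It suffices to show $\norm{w^{(j)}}_E\lesssim2^{-cj}\delta^{1-\kappa_q-\eps}$ with some $c>0$. We may assume $w^{(j)}\ne0$.

Suppose first that $q<p$, $\beta>0$ and $N_j>2\norm{w^{(j)}}_R$. Then $N_j\lesssim2^{-j\beta}$, since $|u-w|\le2|\ud|$. By~\eqref{eq:Nj}, $w^{(j)}$ satisfies the bounds of step 3 with $\B_T$ in place of $\B_R$ and $\Phi^q$ in place of $\Phi^p$. Thus $\norm{w^{(j)}}_{T(\theta)}\lesssim\delta^{1-\theta(1-\gamma'/p)}$ for $0\le\theta\le p^*$. As $\kappa_q<1$ implies $[E:T]<p^*$, we can take $\theta$ slightly above $[E:T]$ and apply~\eqref{eq:level}.

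In all other cases put $x=w^{(j)}$ if $q>p$ and $x=u^{(j)}$ if $q<p$, and let $N=\norm x_R$. Then $N\lesssim\Phi$. This follows from $\Rq(u)\lesssim\Phi^q$ if $\beta\le0$ and from~\eqref{eq:Nj} otherwise. With $\Xi=N^{1-q}\Phi^q/\delta$, \eqref{eq:Nj} also gives $\norm{J(x)}_{D^*}\lesssim N^{p-1}\Xi$. By~\eqref{eq:J},
\begin{equation}\label{eq:Xi}
 \norm x_{R(\theta)}\lesssim N\Xi^{\theta-1}\qquad(1\le\theta\le p^*).
\end{equation}
Moreover $N^p\le\norm{J(x)}_{D^*}\norm x_D\lesssim N^p\,\Xi\,2^{-j\beta_D}$, so $2^{j\beta_D}\lesssim\Xi$. For $q<p$ and $\theta>p^*$, redefine $\B_{R(\theta)}$ as $B_{p_K}^{s_K+(\theta-p^*)\beta_D}$. Then~\eqref{eq:Xi} extends to these $\theta$, and in every case $\B_{R(\theta)}\Subset\B_E$ for $\theta>\mu_q$. For $\theta<q^*$ the power of $N$ in $N\Xi^{\theta-1}$ is positive. Together with~\eqref{eq:hoelder} we get
\[
 \norm{w^{(j)}}_{R(\theta)}\lesssim\delta^{1-\theta(1-\gamma'/q)}\qquad(0\le\theta<q^*).
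\]
As $\kappa_q<1$ implies $\mu_q<q^*$, we can take $\theta$ slightly above $\mu_q$ and apply~\eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of ii)]
It suffices to prove the bound for small $\eps$, with $C\eps$ in place of $\eps$ in the exponent. For small $\eta$ we build a cell from at most four flat vectors with disjoint supports: a signal $e$, an artifact $f$ on another level, and possibly a companion $e'$ and a second artifact $f'$. Each has norm one in $\B_X$ or in $\B_D$. The solution in the cell is $x^\dagger e+\xi^\dagger e'$. Terms which belong to absent vectors are omitted.

\emph{Companions.} These are used only if $\beta>0$. A companion on level $j$ has the type $\sigma$ with $\sigma_S-\sigma_R=\beta$. We normalize $\norm{e'}_X=1$ and put $\xi^\dagger=1/\norm{e'}_S$. Then $\norm{\xi^\dagger e'}_R\asymp2^{-j\beta}$, and $q\beta\ge\gamma(\sigma_S-\sigma_X)$ gives $2^{-jq\beta}\lesssim(\xi^\dagger)^\gamma$. We use companions only on levels with
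\begin{equation}\label{eq:comp}
 2^{-jq\beta}\gtrsim\eta^\gamma.
\end{equation}
Then $\xi^\dagger\gtrsim\eta$, and the derivative of $\Rq$ at the solution in direction $e'$ is $\asymp2^{-jq\beta}/\xi^\dagger\lesssim\eta^{\gamma-1}$.

\emph{The signal.} If $\gamma=1$, let $e$ be a single coefficient on a fixed level and $x^\dagger=1$. If $\gamma<1$, let $x^\dagger=\eta$ and let $e$ be a flat vector for $(R,S,1/\eta)$, unless $q>p$ and $\beta>0$. In that case take $e$ for $(T,S,1/\eta)$ and put a companion on its level. Here~\eqref{eq:comp} holds because $\eta^\gamma\asymp\norm{\eta e}_T^p\lesssim2^{-jq\beta}$. In all cases
\begin{equation}\label{eq:dx}
 \partial_x\Rq(xe+\xi e'+yf+y'f')\asymp\eta^{\gamma-1}
 \qquad\text{if }x\asymp x^\dagger,\ \xi\asymp\xi^\dagger.
\end{equation}

\emph{The artifact.} Let $t=\eta^{-(1-\eps)(1-\gamma/q)}$. At least one of the following cases occurs.
\begin{enumerate}[(A)]
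\item $\kappa_q=\mu(1-\gamma/q)$. Take $f$ for $(E,R,t)$.
\item $\kappa_q=[E:T](1-\gamma/p)>\mu(1-\gamma/q)$, with $q<p$ and $\beta>0$. Take $f$ for $(E,T,\eta^{-(1-\eps)(1-\gamma/p)})$ and put a companion on its level. Since $\norm f_E\lesssim\norm f_R^\mu$, we have $\norm f_R\ge\eta^{\gamma/q-1}$ for small $\eps$. So $2^{-j\beta(p-q)}=\norm f_R^p/\norm f_T^p\gtrsim\eta^{\gamma(p-q)/q}$, which is~\eqref{eq:comp}.
\item $\kappa_q=\mu_q(1-\gamma/q)$ with $\mu_q>\mu$, so that $q<p$. Take $f$ and $f'$ on one level with $2^{j\beta_D}\asymp t$, both of norm one in $\B_D$. Choose their types such that $\norm f_R\asymp t$ and $\norm{f'}_E\asymp2^{j\Delta(E,K)}\norm{f'}_K$. Note that $\norm{f'}_K=\norm{f'}_R^{p^*}$ and $\norm{f'}_R\gtrsim t$.
\end{enumerate}
For $y\ge0$ and $\xi\asymp\xi^\dagger$, the right derivative $\partial_y\Rq$ is $\mathcal O(t^qy^{q-1})$ in cases (A) and (C), and $\mathcal O(\norm f_T^py^{p-1})$ in case (B). Hence
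\begin{equation}\label{eq:dy}
 \partial_y\Rq=o(\eta^{\gamma-1})\qquad\text{for }0\le y\le\eta.
\end{equation}

\emph{The operator.} We use cells with $\eta_1=\delta$ and $\eta_{i+1}^{2-\gamma+2\eps}=\eta_i^{2-\gamma+\eps}$, until $\eta_i^{2-\gamma+\eps}\ge\delta^\eps$. Their number does not depend on $\delta$. We add one coefficient with true value $1$ on a fixed level. After bounded shifts we may assume that this level and the levels of all signals $e$ and artifacts $f$ are distinct. Let $\norm\cdot_Y$ be the $\ell^2$-sum of the following norms: on the support of each flat vector the norm in which it is normalized, and $\norm\cdot_X$ on the remaining indices.

Averaging $u$ over each support gives $xe+\xi e'+yf+y'f'$ in each cell. The operator $F$ adds $(y+y')e$ to $u$ in each cell. Then $F\in\F_M$ with $M$ independent of $\delta$. Put $\zeta=\eta^{1+2\eps}$. The noise in a cell is $\zeta_0(f+f')$, where $\zeta_0=\zeta$ in the first cell and $\zeta_0=0$ in the others.

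The functional is strictly convex. It is not increased by averaging, nor by deleting the coefficients outside the chosen supports. So the minimizer solves, separately in each cell,
\[
 \min\ (x+y+y'-x^\dagger)^2+(\xi-\xi^\dagger)^2+(y-\zeta_0)^2+(y'-\zeta_0)^2
 +\alpha\Rq(xe+\xi e'+yf+y'f').
\]

\emph{The error.} If $\alpha\ge\delta^\eps$, the additional coefficient has error $\gtrsim\delta^\eps$. Otherwise take the first cell with $\alpha\le\eta^{2-\gamma+\eps}$. In this cell $\alpha\eta^{\gamma-1}+\zeta_0\ge\zeta$. By convexity, the penalty of the solution exceeds that of the minimizer by at most $C\eta^{\gamma-1}(|x-x^\dagger|+|\xi-\xi^\dagger|)$. Comparing the two values of the functional gives
\[
 |x-x^\dagger|+|\xi-\xi^\dagger|\lesssim\zeta+\alpha\eta^{\gamma-1}=o(\eta),
\]
so~\eqref{eq:dx} applies. Optimality in $x$ and $y$ gives
\[
 2y+\alpha\,\partial_y\Rq\ge2\zeta_0+\alpha\,\partial_x\Rq\gtrsim\zeta_0+\alpha\eta^{\gamma-1}.
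\]
Hence $y\ge0$, and either $y\gtrsim\zeta$ or $\partial_y\Rq\gtrsim\eta^{\gamma-1}$. The same holds for $y'$. By~\eqref{eq:dy} we get $y\gtrsim\zeta$. In cases (A) and (B) the error is therefore $\gtrsim\zeta\norm f_E\gtrsim\eta^{1-\kappa_q+C\eps}$.

In case (C) the level of $f$ has norm $\gtrsim\zeta t$ in $\B_R$. So either $y'\gtrsim\zeta$, or
\[
 (\zeta t)^{q-p}\norm{f'}_R^p(y')^{p-1}\gtrsim\eta^{\gamma-1}\ge t^q\zeta^{q-1}.
\]
Both alternatives imply $y'\gtrsim\zeta(t/\norm{f'}_R)^{p^*}$. The error is then at least $y'\norm{f'}_E\gtrsim\zeta t^{\mu_q}\ge\eta^{1-\kappa_q+C\eps}$.

Since $\delta\le\eta\le1$, the error is always $\gtrsim\delta^{(1-\kappa_q)_++C\eps}$. Finally $\norm\ud_S\lesssim1$, and dividing solution and data by a constant only rescales $\alpha$ and the minimizers.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with the situation of~\cite{LT}.

\begin{example}[The penalty of Lorenz and Trede]
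Let $\B_D=\B_X$ and $p_S<\infty$. The strongest penalty in~\cite[theorem 3.2]{LT} has
\[
 p_R=1+\frac{p_S}{p_G},\qquad s_R=\frac{p_Ss_S-p_Gs_G}{p_S+p_G}.
\]
This means $\B_R=\B_{S(\rho)}$ with $\rho=1-1/p_R$. So $a=0$, and the a priori rule is $\alpha\asymp\delta$. For $p_S\le p_G$ the space $H^\sigma$ of that theorem has $\mu=1$. The exact rate is therefore $\delta^{1/p_R}$ in place of $\sqrt\delta$. The same rate holds in $\B_R$, also for $p_S>p_G$. For Hilbert data spaces this upper bound is contained in~\cite{Mil}.

The rate $\sqrt\delta$ is possible in $H^\sigma$, by any method, exactly if $[E:S]\le1/2$, i.e.
\[
 \sigma\le\frac{s_S-s_G}2-\frac d2\Big(\frac1{p_S}-\frac1{p_G}\Big)_+.
\]
The penalty $\B_R=\B_S$ attains it. In the last example of~\cite{LT}, with $d=1$, $\B_G=B_3^\eta$ and $\B_S=B_1^{1-\eta}$, this gives $\sigma=-\eta+\frac16$ in place of $-\eta+\frac1{18}$.
\end{example}

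The next two examples violate conditions i) and iii) of corollary~\ref{cor:opt}, respectively.

\begin{example}[A penalty outside the cone]
Let $d=1$, $\B_D=\B_X=H^{-1}$, $\B_E=L_2$, $\B_S=H^s$ with $s>0$, and $\B_R=B_1^r$ with $r>-\frac12$. Then
\[
 \kappa=\frac1{r+1/2}\cdot\frac{r+1}{s+1}>\frac1{s+1}=[E:S].
\]
So none of these $\ell^1$ penalties is order optimal, however strong it is. The unweighted $\ell^1$ penalty has $r=\frac12$. For $s=1$ its exact rate is $\delta^{1/4}$ instead of $\delta^{1/2}$, and for $s<\frac12$ it may fail to converge in $L_2$ for every parameter choice.
\end{example}

\begin{example}[Oversmoothing can do harm]
Let $\B_X=H^{-k}$ and $\B_D=H^{-l}$ with $0\le l\le k$ and $k>0$. Let $\B_E=L_2$, $\B_S=H^s$ and $\B_R=H^r$ with $r\ge s>0$. Then
\[
 \kappa=\frac k{r+k}\cdot\frac{r+l}{s+l}.
\]
For $l=k$ this is the optimal value $k/(s+k)$ for every $r$, as in~\cite{Nat}. For $l<k$ it increases strictly with $r$. Thus any gap between the two exponents destroys the optimality of oversmoothing, already for linear operators between Hilbert spaces.
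\end{example}

\begin{example}[Penalties $B^0_{p,q}$]
Let $1\le p\le2$, $\B_D=\B_X=H^{-k}$ with $k>d/p-d/2$, $\B_R=\B_E=B^0_p$ and $\B_S=B^s_p$ with $s>0$. Then $\beta=s$, $\mu_q=1$ and $\gamma=\min\{1,qs/(s+k)\}$. For $q<p$ the second entry in $\kappa_q$ does not exceed the first. Hence
\[
 1-\kappa_q=\min\Big\{\frac s{s+k},\frac1q\Big\}.
\]
Up to an arbitrarily small loss in the exponent, this extends the optimal rates of~\cite{WSH} from $q\ge2$ to $1<q<2$. The cases $p=q$ and $p=2$ are in~\cite{Mil}, and $q=1$ is in~\cite{HM}.
\end{example}

\section{Conclusion}

In Besov scales the loss of accuracy of Tikhonov regularization is a product of two factors. One compares the penalty with the source condition and saturates at $1-1/p_R$. The other compares the error norm with the penalty. The method is order optimal only if both are governed by the same kind of coefficient pattern, sparse or dense. In a Hilbert scale this is automatic. In the Besov scale it confines the penalty to a cone.

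Three limitations remain. The lower bounds for arbitrary parameter choices concern the class $\F_M$, and our extremal operators have a Hilbert data space only for $p_D=p_X=2$. For other indices we have not determined the worst case among Hilbert-valued operators. For $q\ne p$ we have found the exponent but not the logarithmic factors. Finally, we have treated deterministic noise only.

\end{document}
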